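\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Kbar}{\overline{K}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Collinear preimages and primitive prime divisors]{Collinear preimages and primitive prime divisors over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a global function field of characteristic $p$, and let $\phi\in K[x]$ have degree at least $3$ and prime to $p$. Under two non-vanishing conditions on the coefficients of $\phi$, Hindes and Jones showed that $\phi^n(b)-a$ has a primitive prime divisor for all large $n$ whenever $a$ and $b$ have infinite orbits. We give a short, self-contained proof, in which the Mason--Stothers inequality takes the place of Riccati equations, non-isotrivial curves and the effective Mordell theorem. One of the two conditions turns out to be unnecessary. With a little more algebra, the proof applies to every polynomial of degree at least $2$ that is conjugate neither to a power map nor to an additive polynomial over a finite field.
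\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\mathbb{F}_q(t)$, let $p$ be its characteristic, and let $V_K$ be its set of normalized discrete valuations. For $\phi\in K[x]$ of degree $d\geq2$, we write $\phi^n$ for the $n$th iterate of $\phi$, and we call a point \emph{$\phi$-wandering} if its forward orbit is infinite. Given $a,b\in K$, a \emph{primitive prime divisor} of $\phi^n(b)-a$ is a valuation $v\in V_K$ such that
\[
v(\phi^n(b)-a)>0\quad\text{and}\quad v(\phi^m(b)-a)=0\ \text{ whenever $1\leq m<n$ and $\phi^m(b)\neq a$}.
\]
The indices at which no such valuation exists form the \emph{Zsigmondy set}
\[
\cZ(\phi,a,b):=\{n\geq1\,:\,\phi^n(b)-a\text{ has no primitive prime divisor}\}.
\]
If $b$ is wandering, then at most one term of the sequence is zero. Every prime divides such a term, so any finiteness statement must either disregard it, as we do, or assume that it does not occur.

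In characteristic zero, Zsigmondy sets have been studied in \cite{FG,GNT,IS}, among other places. In characteristic $p$, Hindes \cite{H1,H2} deduced their finiteness from the non-isotriviality of a curve $Y^\ell=\phi^m(X)$, by means of effective forms of the Mordell conjecture such as \cite{Kim}. Hindes and Jones \cite{HJ} found a suitable non-isotrivial curve for most $\phi$, by showing that some iterated preimage of $a$ satisfies no Riccati equation. Later, Carney, Hindes and Tucker \cite[Theorem 1.6]{CHT} treated all non-isotrivial polynomials and all non-exceptional $a$. They obtain their curve from the equilibrium measure on the Berkovich line at a place of bad reduction, and they then apply the height inequalities of Szpiro and Kim.

In this paper, we show that the auxiliary curve can be dispensed with, and with it both the isotriviality test and the effective Mordell theorem. We prove the main theorem of \cite{HJ} in the following form.

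\begin{theorem}\label{thm:main}
Let $K/\mathbb{F}_q(t)$ be a finite extension, and let
\[
\phi(x)=A_0x^d+A_1x^{d-1}+\dots+A_d\in K[x]
\]
have degree $d\geq3$. Suppose that $p\nmid d$ and that
\[
\delta_\phi:=2dA_0A_2-(d-1)A_1^2\neq0.
\]
Then $\cZ(\phi,a,b)$ is finite for all $\phi$-wandering $a,b\in K$.
\end{theorem}

This is \cite[Theorem 1.1]{HJ} with one hypothesis removed: that theorem also requires a differential expression $\epsilon_\phi$ in $A_0,A_1,A_2$ to be non-zero.

To describe the proof, put $k=\overline{\mathbb{F}}_p\subset\Kbar$ and view $\Kbar$ as a vector space over $k$. A \emph{line} is a set $\beta+uk$ with $\beta,u\in\Kbar$ and $u\neq0$, and a subset of a line is \emph{collinear}. For $n\in\cZ(\phi,a,b)$, the function $\phi^n(b)-a$ has very few distinct zeros. If this happens infinitely often, then the Mason--Stothers inequality forces each set $\phi^{-m}(a)$ to be collinear. But when $\delta_\phi\neq0$, only one line can contain a fiber of $\phi$. Hence $\phi^{-1}(a)$ and $\phi^{-2}(a)$ lie on the same line, and this makes the orbit of $a$ finite.

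The hypotheses on $\phi$ serve only to single out that line. By finding it in another way, we obtain a result that allows $d=2$, $p\mid d$, and most isotrivial maps. Recall that $\psi$ is \emph{additive} if $\psi(x+z)=\psi(x)+\psi(z)$ identically. Conjugacy always means conjugacy by an affine map over $\Kbar$.

\begin{theorem}\label{thm:general}
Let $K/\mathbb{F}_q(t)$ be a finite extension, and let $\phi\in K[x]$ have degree $d\geq2$. Suppose that $\phi$ is conjugate neither to $x^d$ nor to an additive polynomial in $k[x]$. Then $\cZ(\phi,a,b)$ is finite for all $\phi$-wandering $a,b\in K$.
\end{theorem}

\begin{rmk}
Some additive polynomials must be excluded (compare \cite{Pezda}). If $\phi(x)=x^p+x$, then $\phi^n(t)-t=t^{p^n}$ for $n=1,p,p^2,\dots$, so $\cZ(\phi,t,t)$ is infinite. We make no claim about $x^d$. Nor do we control the multiplicity of the primitive prime divisor, which is needed for the Galois-theoretic applications in \cite{CHT,HJ}.
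\end{rmk}

Several ingredients come from earlier work. Lemma \ref{lem:few} is a standard count, used in \cite{GNT,H2,HJ}, and Lemma \ref{lem:mason} is the inequality of Mason \cite{Mason} and Stothers \cite{Stothers}; we include both proofs. The passage from $a$ to its iterated preimages goes back to Silverman \cite{Sil}. That large solutions of a unit equation must be Frobenius powers is classical \cite{Mason}. Voloch \cite{Voloch} and Wang \cite{Wang} showed that a non-constant cross-ratio among the punctures of $\mathbb{P}^1$ leaves only finitely many $S$-integral points, and cross-ratios of preimages are central to \cite{CHT,HJ}. Proposition \ref{prop:collinear} is a variant of the Voloch--Wang principle in which $S$ grows with $n$. What we add is the direct application of this principle to Zsigmondy sets, together with the elementary argument that rules out collinear preimages.

\section{Collinear preimages and dynamical Zsigmondy sets}

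This section contains the whole proof of Theorem \ref{thm:main}. Throughout, $\phi\in K[x]$ has degree $d\geq2$ and $a,b\in K$ are $\phi$-wandering. We put $b_n=\phi^n(b)$ and $\cZ=\cZ(\phi,a,b)$. Preimages are taken in $\Kbar$, and a \emph{fiber} of a polynomial $\psi$ is a set $\psi^{-1}(y)$ with $y\in\Kbar$.

We begin with the facts about heights that we need. Let $L\subset\Kbar$ be any finite extension of the compositum $Kk$, separable or not. Then $L$ is the function field of a smooth projective curve over $k$, of genus $g$ say. For $z\in L$, let $h(z)$ be the number of poles of $z$, counted with multiplicity. If $z\neq0$, this is also the number of zeros, and $h(z)=0$ only for $z\in k$. For a fixed non-constant $f\in L[x]$, the ultrametric inequality gives $h(f(z))=\deg(f)h(z)+O(1)$. Taking $f=\phi$ and telescoping, we obtain for each $z\in K$ a number $\hat h(z)\geq0$, the canonical height of \cite{CS}, such that
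\begin{equation}\label{eq:growth}
h(\phi^n(z))=\hat h(z)\,d^n+O(1).
\end{equation}
Since $K$ has only finitely many elements of bounded height and $b$ is wandering, $\hat h(b)>0$. Here and below, implied constants do not depend on $n$.

\begin{lemma}\label{lem:few}
For $n\in\cZ$ with $b_n\neq a$, the function $b_n-a$ vanishes at only $O(d^{n/2})$ places of $L$.
\end{lemma}

\begin{proof}
Discard the finitely many places at which $a$, $b$ or a coefficient of $\phi$ has a pole, and let $v$ be one of the remaining zeros of $b_n-a$. Every $b_i-a$ is integral at $v$, and the place of $K$ below $v$ is not a primitive prime divisor. So there is an index $1\leq i<n$ with $b_i\neq a$ and $b_i\equiv a\pmod v$. It follows that
\[
\phi^{n-i}(a)\equiv\phi^{n-i}(b_i)=b_n\equiv a\pmod v,
\]
while $\phi^{n-i}(a)\neq a$ because $a$ is wandering. One of $i$ and $n-i$ is at most $n/2$. Hence $v$ is a zero of a non-zero function of the form $b_j-a$ or $\phi^j(a)-a$ with $1\leq j\leq n/2$. By \eqref{eq:growth}, such a function has $O(d^j)$ zeros, and summing over $j$ proves the lemma.
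\end{proof}

\begin{lemma}[Mason--Stothers]\label{lem:mason}
Let $e\geq1$, and suppose that $w\in L$ is not a $p^e$-th power in $L$. Let $N$ be the number of places at which $w$ takes one of the values $0,1,\infty$. Then
\[
h(w)\leq p^e(N+2g).
\]
\end{lemma}

\begin{proof}
Write $w=z^{p^j}$, where $0\leq j<e$ and $z\in L$ is not a $p$th power. Then $z$ takes the values $0,1,\infty$ at the same places as $w$. Since $k$ is perfect, the differential $\mathrm{d}z$ is non-zero. Its order at $v$ is at least $v(z)-1$ if $v$ is a zero or pole of $z$, at least $v(z-1)-1$ if $v$ is a zero of $z-1$, and at least $0$ otherwise. Summing over all $v$ gives
\[
2g-2\geq h(z)-h(z)+h(z-1)-N=h(z)-N.
\]
The lemma follows, since $h(w)=p^jh(z)$.
\end{proof}

We now combine these two estimates.

\begin{proposition}\label{prop:collinear}
If $\cZ$ is infinite, then $\phi^{-m}(a)$ is collinear for every $m\geq1$.
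\end{proposition}

\begin{proof}
Let $\beta,\gamma_1,\gamma_2\in\phi^{-m}(a)$ with $\gamma_1,\gamma_2\neq\beta$. We must show that $(\gamma_2-\beta)/(\gamma_1-\beta)\in k$. Take $L=Kk(\beta,\gamma_1,\gamma_2)$. For $n\in\cZ$ with $n>m$ and $b_n\neq a$, consider the non-zero functions
\[
w_{i,n}=\frac{b_{n-m}-\beta}{\gamma_i-\beta}\qquad(i=1,2).
\]
Let $S$ be the finite set of places at which one of $b$, $\beta$, $\gamma_i$, $(\gamma_i-\beta)^{-1}$ or a coefficient of $\phi$ has a pole. Then $w_{i,n}$ has no pole outside $S$. If it takes the value $0$ or $1$ at $v\notin S$, then $b_{n-m}$ is congruent to $\beta$ or $\gamma_i$ modulo $v$, and applying $\phi^m$ gives $b_n\equiv a\pmod v$. By Lemma \ref{lem:few}, therefore, $w_{i,n}$ takes the values $0,1,\infty$ at only $O(d^{n/2})$ places. On the other hand, \eqref{eq:growth} gives
\[
h(w_{i,n})=\hat h(b)\,d^{n-m}+O(1),\qquad\text{where }\hat h(b)>0.
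\]

Fix $e\geq1$. For $n\in\cZ$ large enough, Lemma \ref{lem:mason} shows that both $w_{1,n}$ and $w_{2,n}$ are $p^e$-th powers in $L$. So is their quotient
\[
\frac{w_{1,n}}{w_{2,n}}=\frac{\gamma_2-\beta}{\gamma_1-\beta},
\]
which does not depend on $n$. The height of this quotient is thus divisible by $p^e$ for every $e$. Hence the height is zero, and the quotient lies in $k$.
\end{proof}

The rest of the argument is algebra.

\begin{lemma}\label{lem:constant}
Let $\psi\in\Kbar[x]$ be non-constant and let $y\in\Kbar$. Suppose that $\psi^{-1}(y)$ has at least two points, and that $\psi^{-1}(y)$ and $\psi^{-2}(y)$ are contained in $k$. Then $\psi\in k[x]$, and $y$ has finite orbit under $\psi$.
\end{lemma}

\begin{proof}
Choose distinct $\beta,\gamma\in\psi^{-1}(y)$. The roots of $\psi-\beta$ lie in $k$, so $\psi=\beta+Af$ with $A\in\Kbar$ and $f\in k[x]$. Any root $s$ of $\psi-\gamma$ also lies in $k$, and $Af(s)=\gamma-\beta\in k^*$. Hence $A\in k$, so that $\psi\in k[x]$ and $y=\psi(\beta)\in k$. The orbit of $y$ is then contained in the finite field generated by $y$ and the coefficients of $\psi$.
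\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:main})]
For $y\in\Kbar$, let $\alpha_1,\dots,\alpha_d$ be the roots of $\phi(x)-y$, listed with multiplicity. Since $d\geq3$, their first two elementary symmetric functions are $e_1=-A_1/A_0$ and $e_2=A_2/A_0$, whatever the value of $y$. In particular,
\begin{equation}\label{eq:variance}
\sum_{i<j}(\alpha_i-\alpha_j)^2=(d-1)e_1^2-2de_2=-\frac{\delta_\phi}{A_0^2}\neq0,
\end{equation}
so every fiber of $\phi$ has at least two points. Put $c=e_1/d$, and fix a square root $\rho\in\Kbar$ of $-\delta_\phi/A_0^2$.

Suppose that the $\alpha_i$ lie on a line $\beta+uk$. Then so does their mean $c$. Moreover, \eqref{eq:variance} shows that $(\rho/u)^2\in k^*$, whence $\rho/u\in k^*$. Thus $c+\rho k$ is the only line that can contain a fiber of $\phi$.

Now assume that $\cZ$ is infinite. The sets $\phi^{-1}(a)$ and $\phi^{-2}(a)$ are collinear by Proposition \ref{prop:collinear}, and each contains a fiber of $\phi$. So both lie on $c+\rho k$. Put $\sigma(x)=c+\rho x$, and apply Lemma \ref{lem:constant} to $\psi=\sigma^{-1}\circ\phi\circ\sigma$ and $y=\sigma^{-1}(a)$. It shows that $a$ has finite orbit under $\phi$, a contradiction.
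\end{proof}

\section{Polynomials of arbitrary degree}

In this last section we prove Theorem \ref{thm:general}. Proposition \ref{prop:collinear} and Lemma \ref{lem:constant} already hold in the required generality, so we need only a substitute for \eqref{eq:variance}. For a polynomial $\psi$, define the Hasse derivatives $\psi_r$ by $\psi(x+z)=\sum_{r\geq0}\psi_r(x)z^r$.

\begin{lemma}\label{lem:oneline}
Let $\psi\in\Kbar[x]$ be non-constant, and suppose that
\begin{enumerate}
\item[\textup{(1)}] $\psi-\psi(0)$ is not additive, and
\item[\textup{(2)}] every fiber of $\psi$ has at least two points.
\end{enumerate}
Then there is at most one line that contains some fiber of $\psi$.
\end{lemma}

\begin{proof}
If $\psi_r$ were constant for all $r\geq1$, then $\psi(x+z)-\psi(x)=\psi(z)-\psi(0)$, contrary to (1). So some $\psi_\ell$ with $\ell\geq1$ is non-constant, and we fix a root $c$ of it. By (2), the polynomial $\psi(c+z)-\psi(c)$ is not a monomial in $z$. We may therefore fix $1\leq i<j$ with $\psi_i(c)\psi_j(c)\neq0$.

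Suppose that $\psi^{-1}(y)$ lies on the line $\beta+uk$. Then $\psi(\beta+ux)-y=Af(x)$ with $A\in\Kbar^*$ and $f\in k[x]$, and consequently
\[
u^r\psi_r(\beta+ux)=Af_r(x)\qquad\text{for all }r\geq1.
\]
The case $r=\ell$ shows that $s=(c-\beta)/u$ is a root of the non-zero polynomial $f_\ell\in k[x]$. Hence $s\in k$, and the line passes through $c$. The cases $r=i$ and $r=j$ then give
\[
u^{j-i}\,\frac{\psi_j(c)}{\psi_i(c)}=\frac{f_j(s)}{f_i(s)}\in k^*.
\]
As $k$ is algebraically closed, this determines $u$ up to a factor in $k^*$. So the line $c+uk$ depends only on $\psi$.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:general})]
Suppose that $\cZ(\phi,a,b)$ is infinite for some wandering $a,b\in K$. We show that $\phi$ is one of the excluded polynomials. By Proposition \ref{prop:collinear}, every set $\phi^{-m}(a)$ is collinear. From now on we use only this fact and the fact that $a$ is wandering. Both are preserved by affine changes of coordinate over $\Kbar$.

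Neither $\psi=\phi$ nor $\psi=\phi^2$ can satisfy both hypotheses of Lemma \ref{lem:oneline}. Otherwise $\psi^{-1}(a)$ and $\psi^{-2}(a)$ would lie on one line, which we could move to $k$, and Lemma \ref{lem:constant} would make the orbit of $a$ finite. There are now two cases.

Suppose first that $\phi-\phi(0)$ is additive. After translating a fixed point to $0$, the polynomial $\phi$ is itself additive. If $0$ is its only root, then $\phi$ is a monomial and is conjugate to $x^d$. Otherwise, rescale so that $\phi(1)=0$. The group $\phi^{-2}(0)$ is a translate of $\phi^{-2}(a)$, so it is collinear. Since $\{0,1\}\subseteq\phi^{-1}(0)\subseteq\phi^{-2}(0)$, the line containing it is $k$. Lemma \ref{lem:constant} with $y=0$ now shows that the additive polynomial $\phi$ lies in $k[x]$.

Suppose next that $\phi-\phi(0)$ is not additive. Then $\phi$ fails hypothesis (2), so $\phi(x)=A(x-c)^d+y$ for some $A,c,y\in\Kbar$, and $d$ is not a power of $p$. After conjugating, $\phi(x)=x^d+B$, and every fiber of $\phi$ other than $\phi^{-1}(B)=\{0\}$ has at least two points. If $B\neq0$, then every fiber of $\phi^2$ has at least two points, because $\phi^{-2}(B)=\phi^{-1}(0)$. Moreover, $\phi^2-\phi^2(0)$ is not additive, since its degree is not a power of $p$. Thus $\phi^2$ would satisfy both hypotheses of Lemma \ref{lem:oneline}, which is impossible. Hence $B=0$ and $\phi(x)=x^d$.
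\end{proof}

\end{document}
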